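\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\go}{G^{(0)}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Simplicity of \'etale groupoid algebras]{A short proof of the simplicity theorem for \'etale groupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brown, Clark, Farthing and Sims that
characterises simplicity of the full $C^*$-algebra of a second-countable, Hausdorff,
\'etale groupoid. One identity in the convolution algebra and a geometric series take
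the place of the conditional expectation and the uniqueness theorem. The same identity
gives their simplicity criterion for Steinberg algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact, Hausdorff, \'etale groupoid. For second-countable $G$,
Brown, Clark, Farthing and Sims showed that $C^*(G)$ is simple exactly when
$C^*(G)=C^*_r(G)$ and $G$ is topologically principal and minimal
\cite[Theorem~5.1]{BCFS}. They also showed that, when $\go$ is totally disconnected, the
algebra $A(G)$ of \cite{Steinberg} is simple exactly when $G$ is effective and minimal
\cite[Theorem~4.1]{BCFS}. We prove both results directly from the definitions.

The analytic difficulty lies in the ``if'' implication for $C^*(G)$. In \cite{BCFS} it is
handled by quoting a uniqueness theorem \cite{Exel,Renault91}, which says that nonzero
closed ideals of $C^*_r(G)$ meet $C_0(\go)$. The shortest earlier proofs that we know are
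the one in Sims' notes \cite[Chapter~4]{Sims} and the one that Archbold and Spielberg
\cite{AS} gave for crossed products, which carries over to groupoids (see the introduction
to \cite{CN}). These share a plan. One constructs a conditional expectation
$E:C^*_r(G)\to C_0(\go)$ and proves that it is faithful. If a closed ideal $J$ misses
$C_0(\go)$, then the quotient map is isometric on $C_0(\go)$. From this one deduces that
$E(J)=0$, either by estimating norms of compressions or by extending point evaluations to
states of the quotient. The description of the closed ideals of $C_0(\go)$ then brings in
minimality. The Banach-algebra versions in \cite{BK,BKM} also work with expectations, and
\cite{BK} appeals to the minimality of the supremum norm.

Our proof omits all of these steps. If $G$ is effective and $f\in C_c(G)$ has modulus
greater than $1$ at some unit, then the equation
\[
kfh=k
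\]
has a solution $h,k\in C_c(\go)$ with $k\ne0$ and $\|h\|_\infty\le1$. Because the same $k$
occurs on both sides, the equation survives perturbation: if $\|f-a\|<1$, then $kah$ is $k$
times an invertible element. So every ideal that contains $a$ contains $k$, and minimality
finishes the proof. We use no expectation, quotient algebra, extension of states or
functional calculus. The only fact needed about norms in this implication, beyond their
definitions, is that $1-c$ is invertible when $\|c\|<1$.

Several ingredients are borrowed. Compressing by functions on $\go$ to remove the
off-diagonal part of $f$ is a standard device, and our identity is a version, with norm
control and without projections, of the computation in \cite[Lemma~4.2]{BCFS}. Proving
simplicity by finding an invertible element goes back at least to Powers \cite{Powers} and
Cuntz \cite{Cuntz}. The Baire-category step is Renault's
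\cite[Proposition~3.6]{Renault08}. Our use of minimality and our proof of the ``only if''
implication are condensed forms of \cite[Propositions~5.2, 5.5 and~5.7]{BCFS}. What we
contribute is the passage from the identity to the ``if'' implication. The borrowed steps
are all proved below.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:effective} establishes the
identity. We prove the main theorem in Section~\ref{sec:Cstar} and its algebraic
counterpart in Section~\ref{sec:Steinberg}. Two examples in Section~\ref{sec:examples}
explain why the remaining steps of the ``only if'' implication are needed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a nonempty, locally compact, Hausdorff, \'etale groupoid. Thus $r$ and
$s$ are local homeomorphisms, $\go$ is open and closed, and the topology has a base of
\emph{open bisections}, that is, open sets on which $r$ and $s$ are injective. We write
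$G_v=s^{-1}(v)$, $G^w=r^{-1}(w)$ and $G^w_v=G^w\cap G_v$, and we call $Y\subseteq\go$
\emph{invariant} if $r(s^{-1}(Y))\subseteq Y$. Complements of invariant sets are invariant.
The nontrivial isotropy forms a closed set
\[
N:=\{\gamma\in G\setminus\go : r(\gamma)=s(\gamma)\}.
\]

\begin{dfn}
We call $G$ \emph{effective} if $N$ has empty interior, \emph{topologically principal} if
$\go\setminus s(N)$ is dense in $\go$, and \emph{minimal} if $\emptyset$ and $\go$ are the
only open invariant sets.
\end{dfn}

The space $C_c(G)$ is a $^*$-algebra under
$(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta)$ and
$f^*(\gamma)=\overline{f(\gamma^{-1})}$. For open $U\subseteq G$ we regard $C_c(U)$ as a
subspace of $C_c(G)$. If $h,k\in C_c(\go)$, then
\begin{equation}\label{eq:module}
(kf)(\gamma)=k(r(\gamma))f(\gamma)\quad\text{and}\quad
(fh)(\gamma)=f(\gamma)h(s(\gamma)).
\end{equation}

We recall the two completions of $C_c(G)$ from \cite{Renault80}. Let $\|f\|_I$ be the
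supremum of the sums of $|f|$ over the fibres $G_v$ and $G^v$. The algebra $C^*(G)$ is the
completion for the supremum of the norms in all $^*$-representations $\pi$ with
$\|\pi(f)\|\le\|f\|_I$. One of these is the regular representation on $\ell^2(G)$,
\[
\lambda(f)\delta_\gamma=\sum_{\alpha\in G_{r(\gamma)}}f(\alpha)\delta_{\alpha\gamma},
\]
which is injective on $C_c(G)$. The closure of its image is $C^*_r(G)$, with norm
$\|\cdot\|_r$, and ``$C^*(G)=C^*_r(G)$'' means that $\lambda$ is injective on $C^*(G)$.
Identifying $f$ with $\lambda(f)$, we have
\begin{equation}\label{eq:regular}
(f\delta_\gamma\,|\,\delta_\gamma)=f(r(\gamma))\quad\text{and}\quad
\|h\|_r\le\|h\|_\infty
\end{equation}
for $f\in C_c(G)$ and $h\in C_c(\go)$. Ideals are two-sided, and a $C^*$-algebra is simple
if it has no nonzero proper closed ideal.

\section{Effective groupoids}\label{sec:effective}

We first compare the two conditions on isotropy.

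\begin{lemma}\label{lem:baire}
If $G$ is effective, then $s(N\cap K)$ is nowhere dense in $\go$ for each compact
$K\subseteq G$. If $G$ is second-countable, then it is effective if and only if it is
topologically principal.
\end{lemma}

\begin{proof}
Suppose that $G$ is effective, so that the closed set $N$ is nowhere dense. For each open
bisection $B$, the set $s(N\cap B)$ is then nowhere dense, because $s$ maps $B$
homeomorphically onto an open set. Finitely many such $B$ cover $K$, which gives the first
statement. If $G$ is second-countable, then countably many cover $G$, so
$\go\setminus s(N)$ is dense by Baire's theorem. Conversely, if $N$ has nonempty interior,
then so does $s(N)$, since $s$ is an open map.
\end{proof}

The next lemma is the identity announced in the introduction.

\begin{lemma}\label{lem:identity}
Suppose that $G$ is effective, and that $f\in C_c(G)$ satisfies $|f|>1$ at some unit. Then
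there exist $h,k\in C_c(\go)$ such that $k\ne0$, $\|h\|_\infty\le1$ and $kfh=k$.
\end{lemma}

\begin{proof}
The set $K:=\supp f\setminus\go$ is compact, so Lemma~\ref{lem:baire} provides a unit
$u\notin s(N\cap K)$ with $|f(u)|>1$. Then $(u,u)$ lies outside the compact set
$C:=\{(r(\gamma),s(\gamma)):\gamma\in K\}$. Choose an open neighbourhood $V$ of $u$ in
$\go$ such that $V\times V$ misses $C$ and $|f|>1$ on $V$. Take a nonzero $k\in C_c(V)$,
and $\chi\in C_c(V)$ with $0\le\chi\le1$ and $\chi=1$ on $\supp k$. Define $h\in C_c(V)$
by $h(v):=\chi(v)/f(v)$. By~\eqref{eq:module},
\[
(kfh)(\gamma)=k(r(\gamma))\,f(\gamma)\,h(s(\gamma)).
\]
This vanishes off $\go$ by the choice of $V$, and on $\go$ it equals $k\chi=k$.
\end{proof}

\section{Simplicity of groupoid \texorpdfstring{$C^*$}{C*}-algebras}\label{sec:Cstar}

We come to the main theorem.

\begin{theorem}[{\cite[Theorem~5.1]{BCFS}}]\label{thm:main}
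For a second-countable, locally compact, Hausdorff, \'etale groupoid $G$, simplicity of
$C^*(G)$ is equivalent to the following three conditions together:
\begin{enumerate}
\item\label{it:reduced} $C^*(G)=C^*_r(G)$;
\item\label{it:principal} $G$ is topologically principal;
\item\label{it:minimal} $G$ is minimal.
\end{enumerate}
Without second countability, the same holds with ``effective'' in place of
``topologically principal''.
\end{theorem}

Each implication needs one more observation about $C_c(G)$.

\begin{lemma}\label{lem:minimal}
If $G$ is minimal, then an ideal $J$ of $C_c(G)$ that contains a nonzero $k\in C_c(\go)$ is
all of $C_c(G)$.
\end{lemma}

\begin{proof}
The set $\{r(\gamma):k(s(\gamma))\ne0\}$ is nonempty, open and invariant, so it is $\go$.
Given $v\in\go$, pick $\gamma\in G^v$ with $k(s(\gamma))\ne0$, and $x\in C_c(G)$ supported
in an open bisection with $x(\gamma)=1$. Then $y:=xk\in J$ is supported in the same
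bisection, so $yy^*\in J$ is a nonnegative function supported in $\go$, with value
$|y(\gamma)|^2>0$ at $v$. Now fix $g\in C_c(G)$. By compactness, some finite sum $e\in J$
of such functions is strictly positive on $r(\supp g)$. Let $g'\in C_c(G)$ be the pointwise
quotient $g/(e\circ r)$ on $\supp g$, and $0$ elsewhere. Then $g=eg'\in J$.
\end{proof}

\begin{prop}\label{prp:orbit}
For each nonempty invariant set $Y\subseteq\go$, the matrices
\[
\pi_Y(f)_{w,v}:=\sum_{\gamma\in G^w_v}f(\gamma)\qquad(f\in C_c(G),\ v,w\in Y)
\]
define a nonzero representation $\pi_Y$ of $C^*(G)$ on $\ell^2(Y)$. If every $\pi_Y$ is
injective on $C_c(G)$, then $G$ is minimal and effective.
\end{prop}

\begin{proof}
For unit vectors $\xi,\eta\in\ell^2(Y)$,
\[
\sum_{v,w}|\pi_Y(f)_{w,v}\,\xi(v)\eta(w)|
\le\sum_{\gamma\in s^{-1}(Y)}|f(\gamma)|\,
\frac{|\xi(s(\gamma))|^2+|\eta(r(\gamma))|^2}{2}\le\|f\|_I,
\]
so $\|\pi_Y(f)\|\le\|f\|_I$. Inverting arrows gives $\pi_Y(f^*)=\pi_Y(f)^*$. Grouping the
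terms of $\sum_{\alpha\beta\in G^w_v}f(\alpha)g(\beta)$ according to the unit
$s(\alpha)\in Y$ gives $\pi_Y(fg)=\pi_Y(f)\pi_Y(g)$. So $\pi_Y$ extends to $C^*(G)$. It is
nonzero because each $k\in C_c(\go)$ acts as multiplication by $k|_Y$.

If $U$ is a nonempty proper open invariant set, then $\pi_{\go\setminus U}$ annihilates
$C_c(U)\ne\{0\}$. If $G$ is not effective, then $N$ contains a nonempty open bisection $B$.
Take a nonzero $f\in C_c(B)$, and let $f_0:=f\circ(s|_B)^{-1}\in C_c(s(B))$. Then
$f\ne f_0$, but $\pi_{\go}(f)$ and $\pi_{\go}(f_0)$ are both multiplication by $f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:baire}, it is enough to prove the version with ``effective''. If $C^*(G)$
is simple, then the nonzero representations $\lambda$ and $\pi_Y$ are injective.
So~\eqref{it:reduced} holds, and $G$ is effective and minimal by
Proposition~\ref{prp:orbit}.

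For the converse, it suffices to show that if $G$ is effective and minimal, then each
nonzero ideal $J$ of $C^*_r(G)$ contains $C_c(G)$. Take $b\in J$ and $\gamma\in G$ with
$b\delta_\gamma\ne0$. A suitable multiple $a\in J$ of $b^*b$ satisfies
$(a\delta_\gamma\,|\,\delta_\gamma)=2$. Choose $f\in C_c(G)$ with $\|f-a\|_r<1$. Then
$|f(r(\gamma))|>1$ by~\eqref{eq:regular}, so Lemma~\ref{lem:identity} provides $h$ and
$k\ne0$ with $kfh=k$. The element $c:=(f-a)h$ has $\|c\|_r<1$, and $kah=k-kc$. Hence
\[
k=kah\,(1+c+c^2+\cdots)\in J.
\]
Lemma~\ref{lem:minimal}, applied to $J\cap C_c(G)$, now gives $C_c(G)\subseteq J$.
\end{proof}

\section{Simplicity of Steinberg algebras}\label{sec:Steinberg}

In this section $\go$ is totally disconnected, so the compact open bisections form a base
for $G$. Their indicator functions span the $^*$-subalgebra $A(G)$ of $C_c(G)$ that consists
of the locally constant functions \cite{Steinberg}. The argument above applies to $A(G)$,
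and no approximation is needed.

\begin{theorem}[{\cite[Theorem~4.1]{BCFS}}]\label{thm:steinberg}
For a locally compact, Hausdorff, \'etale groupoid $G$ with totally disconnected unit
space, $A(G)$ is simple precisely when $G$ is effective and minimal.
\end{theorem}

\begin{proof}
In the proofs of Lemmas \ref{lem:identity} and~\ref{lem:minimal} and
Proposition~\ref{prp:orbit}, take each freely chosen function to be the indicator function
of a compact open set. If the given functions are locally constant, then so are the
functions $h$, $y$, $e$, $g'$ and $f_0$ constructed there. So these three results hold with
$A(G)$ in place of $C_c(G)$, and $A(G)\cap C_c(\go)$ in place of $C_c(\go)$.

If $A(G)$ is simple, then every $\pi_Y$ is injective on it, so $G$ is effective and minimal.
Conversely, suppose that $G$ is effective and minimal, and let $b$ be a nonzero element of
an ideal $J$. Since $(b^*b)(v)=\sum_{\gamma\in G_v}|b(\gamma)|^2$ for $v\in\go$, some
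multiple $f$ of $b^*b$ exceeds $1$ at a unit. Lemma~\ref{lem:identity} gives
$0\ne k=kfh\in J$, and Lemma~\ref{lem:minimal} gives $J=A(G)$.
\end{proof}

\section{Examples}\label{sec:examples}

The ``only if'' implication of Theorem~\ref{thm:main} used the representations $\pi_Y$ and
Baire's theorem. The following examples show what each is for.

\begin{example}[The representations $\pi_Y$]
The free group on two generators is a minimal groupoid that is not effective, and its
reduced $C^*$-algebra is simple \cite{Powers}. So, as noted in \cite[Example~6.1]{BCFS},
effectiveness cannot be deduced from the regular representation alone. Here $\pi_{\go}$ is
the trivial representation of the group.
\end{example}

\begin{example}[Second countability]
Let $\Gamma$ be the group of maps $t\mapsto\pm t+t_0$ of $\RR$, with the discrete topology,
and let $G$ be its transformation groupoid. The action is transitive and nonidentity
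elements fix at most one point, so $G$ is minimal and effective. As $\Gamma$ is solvable, its
full and reduced crossed products agree. Thus $C^*(G)$ is simple by Theorem~\ref{thm:main}.
But every point is fixed by a reflection, so $G$ is not topologically principal. Minimal,
effective examples of this kind with totally disconnected unit space appear in \cite{SS}.
\end{example}

\end{document}
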